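# Global Dynamic Stability and the Sharp Decay Rate for Steady Prandtl Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that monotone steady Prandtl layers attract monotone solutions of arbitrary size when the pressure gradient is zero or favorable. For an adverse gradient, the same holds if the wall shear stays bounded below. With steady inflow the error decays like $\exp(-ct^3)$, and we find the optimal constant $c$. We also obtain the optimal decay for the Blasius flow on the whole half-line.

## 1. Introduction

We consider the Prandtl system for $t>0$, $0<x\le X$, $y>0$, with a steady outer flow $U\in C^2([0,X])$, $U>0$:

$$
\begin{cases}
u_t+uu_x+vu_y-u_{yy}=UU',\qquad u_x+v_y=0,\\
u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=U(x),\\
u|_{t=0}=u_0,\qquad u|_{x=0}=u_1 .
\end{cases}\tag{1.1}
$$

For $U\equiv1$ the basic steady state is the Blasius flow

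$$
u_B=f'\big(y/\sqrt{1+x}\big),\qquad 2f'''+ff''=0,\quad f(0)=f'(0)=0,\quad f'(\infty)=1. \tag{1.2}
$$

Guo, Wang and Zhang [GWZ] proved that Blasius-like states are stable, with a small exponential rate, under one-sided smallness conditions on derivatives of the data. We remove these conditions and determine the true rate.

When $u_y>0$, the Crocco variables $\eta=u/U$ and $w(t,x,\eta)=u_y/U$ turn (1.1) into

$$
\begin{cases}
\mathcal P[w]:=\mathcal Tw+\eta U'w-w^2w_{\eta\eta}=0,\qquad \mathcal T:=\partial_t+\eta U\partial_x+(1-\eta^2)U'\partial_\eta,\\
\mathcal B[w]:=(ww_\eta+U')|_{\eta=0}=0,\qquad w|_{\eta=1}=0,\\
w|_{t=0}=w_0,\qquad w|_{x=0}=w_1 .
\end{cases}\tag{1.3}
$$

The velocity is recovered from

$$
y=\int_0^{u/U}\frac{d\eta}{w}. \tag{1.4}
$$

Put $D=[0,\infty)\times[0,X]\times[0,1)$ and $\Gamma=D\cap(\{t=0\}\cup\{x=0\})$. Call a continuous function *regular* if its derivatives $\partial_t,\partial_x,\partial_\eta,\partial_\eta^2$ are continuous for $t>0$, $0<x<X$, $0\le\eta<1$. We call $u$ a *monotone solution* if $w\in C(\overline D)$ is regular, is positive in $D$, and solves (1.3). No bounds on derivatives and no decay rate as $y\to\infty$ are imposed.

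Throughout, $\bar u$ is a steady monotone solution such that $\bar w\in C^2([0,X]\times[0,1))$ and, for some $\Lambda>0$,

$$
(\bar w+1-\eta)\,\bar w_{\eta\eta}\le\Lambda,\qquad y\,\bar u_y\le\Lambda. \tag{1.5}
$$

This only restricts $\bar u$ as $y\to\infty$. It holds for $u_B$ and for every steady state in [GWZ, Theorem 1.2]. Indeed, there $\bar w_{\eta\eta}\le0$ and $c(1-\eta)\le\bar w\le C(1-\eta)^{1/2}$, and (1.4) then bounds $y\bar u_y$.

For large perturbations we assume that

$$
U'\ge0\qquad\text{or}\qquad \inf_{t\ge0,\ 0\le x\le X}u_y(t,x,0)>0. \tag{1.6}
$$

In particular, (1.6) is automatic when $U\equiv1$. Our starting point is a bound that is uniform in time.

**Proposition 1.1.** *Let $u$ be a monotone solution satisfying (1.6) and $\|w_1(t)-\bar w_1\|_{L^\infty}\to0$ as $t\to\infty$. Then, for some $M\ge1$,*

$$
w,\bar w\le M\ \text{ in }D,\qquad w,\bar w\ge M^{-1}\ \text{ for }\eta\le\tfrac12 . \tag{1.7}
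$$

### 1.1. Main Result

Let $-\sigma=-1.01879\ldots$ be the largest zero of $\mathrm{Ai}'$, where $\mathrm{Ai}$ is the Airy function. Set

$$
\kappa=\frac{4\sigma^3}{27},\qquad I(x)=\int_0^x\frac{dx'}{\bar u_y(x',0)}.
$$

**Theorem 1.2.** *Let $u$ be a monotone solution.*

*(i) Orbital stability. For every $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$ and $\bar u$, with the following property. If $\|\partial_yu_i-\partial_y\bar u_i\|_{L^\infty}\le\delta$ for $i=0,1$, then $\|u-\bar u\|_{L^\infty_{t,x,y}}\le\epsilon$ and (1.6) holds.*

*(ii) Global asymptotic stability. Assume (1.6). If $\|w_1(t)-\bar w_1\|_{L^\infty}\to0$, then $\|u(t)-\bar u\|_{L^\infty_{x,y}}\to0$. If $\|w_1(t)-\bar w_1\|_{L^\infty}=O(e^{-\beta t})$, where $\beta>0$ is arbitrary, then for every $y_0<\infty$*

$$
\|u(t)-\bar u\|_{L^\infty([0,X]\times[0,y_0])}=O(e^{-\beta t}).
$$

*If $\bar w_{\eta\eta}\le0$ near $\eta=1$, one may take $y_0=\infty$.*

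*(iii) Cubic rate. Assume (1.6) and $u_1=\bar u_1$. Then, for all $t\ge0$, $0<x\le X$ and $y\ge0$,*

$$
|u(t,x,y)-\bar u(x,y)|\le C\exp\Big(-\kappa\frac{t^3}{I(x)^2}+C_U\frac{t^2}{I(x)}\Big). \tag{1.8}
$$

*The constants depend only on $\bar u$ and on $M$ in (1.7), and $C_U=0$ when $U$ is constant.*

The leading exponent in (1.8) cannot be improved.

**Theorem 1.3.** *Assume (1.6) and $u_1=\bar u_1$. Suppose that $w_0-\bar w$ does not change sign and is not identically zero. Let $x_*=\inf\{x:w_0(x,\cdot)\not\equiv\bar w(x,\cdot)\}$. Then, for every $x\in(x_*,X]$ and every $y>0$,*

$$
\lim_{t\to\infty}\frac1{t^3}\log|u(t,x,y)-\bar u(x,y)|=-\frac{\kappa}{(I(x)-I(x_*))^2}.
$$

On an infinite plate the uniform decay is only algebraic.

**Theorem 1.4.** *Let $U\equiv1$, and let $u$ be a monotone solution on $[0,X]$ for every $X$. Put $m=1-w_B^2/w^2$. Suppose that $|m|\le\delta(1+x)^{-\gamma}$ on $\{t=0\}\cup\{x=0\}$, where $0\le\gamma\le1$ and $\delta>0$ has any size.*

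*(i) We have $|u-u_B|\le C\delta(1+x)^{-\gamma}$ for all $t,x,y\ge0$, with an absolute constant $C$.*

*(ii) If $\gamma>0$ and $u_1=u_B|_{x=0}$, then, for positive constants $c,C,C'$ independent of $t,x,y$,*

$$
|u-u_B|\le C(1+x)^{-\gamma}\exp\Big(-\frac{c\,t^3}{(1+x)^3}\Big)\le C'(1+t)^{-\gamma}.
$$

*(iii) In the setting of (ii), suppose also that $m|_{t=0}\ge0$, and that $m|_{t=0}\ge c_0(1+x)^{-\gamma}$ for $x\ge1$, with $c_0>0$. Then $\|u(t)-u_B\|_{L^\infty_{x,y}}\ge c\,t^{-\gamma}$ for $t\ge2$.*

Theorem 1.2 of [GWZ] requires $U\equiv1$, concavity of $\bar w$, and two-sided tail bounds on $w_0,w_1$. It also requires two-sided bounds on $w_t$ and $w_t+w_x$ on $\Gamma$, with small upper bounds. Its rate is $e^{-\beta_0t}$ for small $\beta_0$, on bounded ranges of $y$. Parts (i) and (ii) of our Theorem 1.2 give its conclusions without these hypotheses and for every $\beta_0$. Part (iii) and Theorem 1.3 give the exact exponent, with an upper bound that is uniform in $y$.

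As in [GWZ], the results concern a given global solution. For $U\equiv1$, such solutions are constructed in [JLY] from smooth compatible data, including perturbations of the Blasius flow. We do not prove existence for other $U$. We also do not claim that the prefactor or the $t^2$ term in (1.8) is optimal.

### 1.2. Methodology of Proof

The function $1/w$ satisfies a conservation law, which gives a comparison principle without derivative bounds. We apply it to the relative distance

$$
d=\frac{|w^2-\bar w^2|}{\max(w^2,\bar w^2)}\in[0,1),
$$

which controls $u-\bar u$ uniformly in $y$.

A perturbation is carried downstream with speed $\eta U$, so it can persist only near the wall. In a wall layer of thickness $1/s$, the rescaled linearized operator is close to $\partial_\tau+r\partial_Z-\partial_r^2$ with a Neumann condition. This operator annihilates $e^{Z-\sigma\tau}\mathrm{Ai}(r-\sigma)$. We correct that function to a nonlinear barrier of size $\exp(s^3I(x)-\sigma s^2t)$, and minimize in $s$. For the lower bound we combine three Airy modes into a localized subsolution that drifts slowly downstream.

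### 1.3. Existing Literature

The Crocco approach and the first stability results for unsteady layers are due to Oleinik [O, OS]. Xin and Zhang [XZ] constructed global weak solutions for favorable pressure, and Xin, Zhang and Zhao [XZZ] proved uniqueness and interior regularity. Our Lemma 2.1 is a localized version of the $L^1$ method of that theory. Jia, Lei and Yuan [JLY] obtained global classical solutions that are smooth up to the wall. The closest result on long-time stability that we know is [GWZ]. Proposition 1.1 follows its idea of a barrier that is exponential in $x$. For the different problem of steady convergence as $x\to\infty$, see [Se, Iy, GZ].

Airy wall layers and super-exponential decay are anticipated by formal studies of the impulsively started flat plate [H, St]. We claim no priority for that heuristic or for the constant it predicts in the flat-plate case. The number $\sigma$ also governs small values of $\int_0^t|B_s|\,ds$ for Brownian motion, by Kac's formula [K]. Correcting one exponential by a second is a standard device for KPP fronts, and our three-mode subsolution imitates exponential tilting in large deviations. None of these results is used in the proofs.

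## 2. Preliminaries

We write $D_T=D\cap\{t\le T\}$. Open sets, closures and boundaries are relative to $D$ or $D_T$. Fix a smooth nonincreasing function $\vartheta$ with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$.

**Lemma 2.1.** *Let $\mathcal O\subset D_T\setminus\Gamma$ be open. Let $V,W$ be positive and regular near its closure, with $V>W$ in $\mathcal O$ and $V=W$ on $\partial\mathcal O$. Suppose that*

$$
\mathcal P[V]\le0\le\mathcal P[W]\ \text{ in }\mathcal O,\qquad \mathcal B[W]\le0\le\mathcal B[V]\ \text{ on }\mathcal O\cap\{\eta=0\},
$$

*and that $V\to0$ uniformly in $\mathcal O$ as $\eta\to1$. Then $\mathcal O$ is empty.*

The last hypothesis is vacuous if $\mathcal O$ stays away from $\eta=1$. In all our other applications, $V=w$ or $V\le C\bar w$.

*Proof.* For every positive regular function $W$,

$$
-\frac{\mathcal P[W]}{W^2}=\Big(\frac1W\Big)_t+\Big(\frac{\eta U}W\Big)_x+\Big(\frac{(1-\eta^2)U'}W+W_\eta\Big)_\eta .
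$$

Let $R=1/W-1/V$ and $H=V-W$ in $\mathcal O$, and extend both by zero. They are continuous, vanish on $\Gamma$, and are locally Lipschitz for $t>0$, $0<x<X$. In $\mathcal O$ we have

$$
R_t+(\eta UR)_x\le J_\eta,\qquad J:=H_\eta-(1-\eta^2)U'R.
$$

The left side vanishes almost everywhere outside $\mathcal O$.

Put $c=2\max|U'|$ and $\lambda(t)=1-\epsilon e^{ct}$, with $\epsilon$ small. Fix $(t,x)$, and let $(\alpha,\beta)$ be a component of the section of $\mathcal O$ in $(0,\lambda)$. Then

$$
\int_\alpha^\beta(\lambda-\eta)J_\eta\,d\eta=\big[(\lambda-\eta)J+H\big]_\alpha^\beta-\int_\alpha^\beta(1-\eta^2)U'R\,d\eta .
$$

If $H(\alpha)=0$, then $J(\alpha)=H_\eta(\alpha+)\ge0$. Otherwise $\alpha=0$, and $J(0)=\mathcal B[V]/V-\mathcal B[W]/W\ge0$. If $\beta<\lambda$, then $H(\beta)=0$ and $J(\beta)\le0$. So the boundary terms of all the components add up to at most $H(t,x,\lambda)$.

Now integrate in $x$ and $t$. The flux $\eta UR$ vanishes at $x=0$ and is nonnegative at $x=X$. Also $\lambda'-(1-\eta^2)U'\le c(\lambda-\eta)$. Hence $E(t)=\int_0^X\int_0^\lambda(\lambda-\eta)R\,d\eta\,dx$ satisfies

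$$
E(t)\le c\int_0^tE(t')\,dt'+\int_0^T\!\!\int_0^XH(t',x,\lambda(t'))\,dx\,dt'.
$$

The last term tends to $0$ with $\epsilon$. Gronwall's inequality gives $R\equiv0$. ∎

*Proof of Proposition 1.1.* The bounds for $\bar w$ are clear. On $\Gamma$, the function $w$ is bounded, and it is bounded below on $\{\eta\le\eta_0\}$ for each $\eta_0<1$.

*Step 1: the upper bound.* Let $W=N(3-\eta-\eta^2)\in[N,3N]$. For large $N$ we have $W\ge w$ on $\Gamma$, and

$$
\mathcal P[W]\ge2N^3-6N|U'|\ge0,\qquad \mathcal B[W]=U'-3N^2\le0 .
$$

Lemma 2.1 gives $w\le3N$.

*Step 2: the lower bound.* Put $q=U^2(1-\eta^2)$, so that $\mathcal Tq=0$. With $q_0=\frac34\min U^2$ and $0<c\le1$, let

$$
V=ce^{-Kx}\big(1-(2-2q/q_0)_+^3\big).
$$

Then $V=ce^{-Kx}$ for $\eta\le\frac12$, and the set $\{V>0\}$ stays away from $\eta=1$. On this set $|VV_{\eta\eta}|\le C\eta$, so for large $K$

$$
\mathcal P[V]=V(-K\eta U+\eta U'-VV_{\eta\eta})\le0 .
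$$

Take $c$ so small that $V\le w$ on $\Gamma$. If $U'\ge0$, then $\mathcal B[V]=U'\ge0$. In the other case of (1.6), take also $c\le\inf w|_{\eta=0}$, so that $\{V>w\}$ misses the wall. In both cases Lemma 2.1 gives $w\ge V$. ∎

The next lemma returns estimates to the physical variables.

**Lemma 2.2.** *Fix $(t,x)$ and put $E=\sup_\eta|w-\bar w|$. The following bounds are uniform in $(t,x)$ and in $u$.*

*(a) $\sup_y|u-\bar u|\le\max(\Lambda,2U)\sup_\eta d$.*

*(b) $\sup_{y\le y_0}|u-\bar u|\le C_{y_0}E$, and $\sup_y|u-\bar u|\to0$ as $E\to0$. If $\bar w_{\eta\eta}\le0$ near $\eta=1$, then $\sup_y|u-\bar u|\le CE$.*

*Proof.* (a) We may assume that $\delta=\sup_\eta d\le\frac12$. We have

$$
u(t,x,y)=\bar u(x,\bar y),\qquad \bar y:=\int_0^{u/U}\frac{d\eta}{\bar w}. \tag{2.1}
$$

By (1.4), $|\log(\bar y/y)|\le-\frac12\log(1-\delta)\le\delta$. The claim follows from $y\bar u_y\le\Lambda$.

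(b) The function $e=(u-\bar u)/U$ vanishes at $y=0$, and $e_y=w(u/U)-\bar w(\bar u/U)$. For $y\le y_0$, the value $\bar u/U$ stays away from $1$. Hence $|e_y|\le E+C_{y_0}|e|$ there, which gives the first claim. For $y\ge y_0$, monotonicity gives $|e(y)|\le1-\bar u(x,y_0)/U+|e(y_0)|$. This proves the second claim.

If $\bar w$ is concave near $\eta=1$, then $\bar w_\eta\le-c<0$ on some strip $\eta_0\le\eta<1$. For $y_0$ large and $E$ small, both $u/U$ and $\bar u/U$ lie in this strip when $y\ge y_0$. There $|e|_y\le E-c|e|$, and the last claim follows. ∎

To estimate $d$, we introduce

$$
\ell=\bar w\bar w_{\eta\eta}\le\Lambda,\qquad L_\theta\Phi=\mathcal T\Phi-\theta(\bar w^2\Phi_\eta)_\eta .
$$

The equation for $\bar w$ gives

$$
\mathcal P[\bar wQ]=\bar w\big(\mathcal TQ-\ell Q(Q^2-1)-Q^2(\bar w^2Q_\eta)_\eta\big),\qquad \mathcal B[\bar wQ]=\bar w^2QQ_\eta-(Q^2-1)U'.
$$

For a function $\Phi<1$, put $W_\pm=\bar w(1-\Phi)^{\mp1/2}$ and $\theta=W_\pm^2/\bar w^2$. Then

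$$
\begin{aligned}
\mathcal P[W_+]&=\tfrac12\bar w\theta^{3/2}\big(L_\theta\Phi-2\ell\Phi-\tfrac32\theta^2\bar w^2\Phi_\eta^2\big),&
\mathcal B[W_+]&=\tfrac\theta2\big(\theta\bar w^2\Phi_\eta-2U'\Phi\big),\\
\mathcal P[W_-]&=-\tfrac12\bar w\theta^{-1/2}\big(L_\theta\Phi-2\theta\ell\Phi-\tfrac12\bar w^2\Phi_\eta^2\big),&
\mathcal B[W_-]&=-\tfrac12\big(\bar w^2\Phi_\eta-2U'\Phi\big).
\end{aligned}\tag{2.2}
$$

**Lemma 2.3.** *Assume (1.7), and let $\Phi\in C^2(D)$.*

*(a) Let $G\subset D$ be open. Suppose that $\Phi>0$ in $G$, that $\Phi_\eta=0$ for $\eta\ge\frac12$, that $d\le\Phi$ on $G\cap\Gamma$, and that $d<\Phi$ on $\partial G$. Suppose that in $G\cap\{\Phi<1\}$*

$$
L_\theta\Phi\ge2\ell_+\Phi+2M^{10}\Phi_\eta^2\quad\text{whenever }M^{-4}\le\theta\le M^4,\ |\theta-1|\le M^4\Phi, \tag{2.3}
$$

*and that $\bar w^2\Phi_\eta\le-2|U'|\Phi$ on $G\cap\{\eta=0\}$. Then $d\le\Phi$ in $G$.*

*(b) Let $w-\bar w$ have one sign, let $0<\eta_0<1$, and work in $D_T\cap\{\eta\le\eta_0\}$. Suppose that $\Phi\le\frac14$, that $\Phi\le d$ on $\Gamma$, and that $\Phi<d$ on $\{\eta=\eta_0\}$. Suppose that, where $\Phi>0$,*

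$$
L_\theta\Phi\le-2|\ell|\Phi\ \text{ whenever }|\theta-1|\le2\Phi,\qquad \bar w^2\Phi_\eta\ge2|U'|\Phi\ \text{ at }\eta=0. \tag{2.4}
$$

*Then $\Phi\le d$.*

*Proof.* (a) The set $G\cap\{d>\Phi\}$ is the union of

$$
\mathcal O_+=G\cap\{\Phi<1,\ w>W_+\}\quad\text{and}\quad\mathcal O_-=G\cap\{\Phi<1,\ w<W_-\}.
$$

Their closures avoid $\partial G$, and $\Phi\le d<1$ on them. In $\mathcal O_\pm$, the number $\theta$ lies between $1$ and $w^2/\bar w^2$. So it is admissible in (2.3) when $\eta\le\frac12$. When $\eta>\frac12$, we have $L_\theta\Phi=L_1\Phi$. By (2.2), Lemma 2.1 applies to $(V,W)=(w,W_+)$ and to $(V,W)=(W_-,w)$.

(b) Let $\mathcal O=\{\eta<\eta_0,\ d<\Phi\}$, which is contained in $\{\Phi>0\}$. By (2.2) and (2.4), Lemma 2.1 applies to $(W_+,w)$ if $w\ge\bar w$, and to $(w,W_-)$ if $w\le\bar w$. ∎

## 3. Barrier functions

### 3.1. Barriers with an arbitrary exponential rate

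In this subsection $k\ge2$, and $h(t)$ is a smooth positive function with $h'\ge-k^2h$.

**Lemma 3.1.** *For every $A\ge1$ there are $K_0>0$ and $\psi_0\in C^2([0,\infty))$, with $1\le\psi_0\le2$ and independent of $k$ and $h$, such that*

$$
\Phi=h(t)e^{K_0k^3x}\psi_0(k\eta)
$$

*satisfies $\Phi_\eta=0$ for $\eta\ge\frac12$, $\Phi_\eta\le-A\Phi$ at $\eta=0$, and*

$$
\mathcal T\Phi-\mu\Phi_{\eta\eta}\ge A\big(\Phi+|\Phi_\eta|+\Phi_\eta^2/\Phi\big)\qquad\text{for }A^{-1}\le\mu\le A. \tag{3.1}
$$

*Proof.* Take $\psi_0(r)=1+(1-Ar-Nr^2)_+^3$. Then $\psi_0=1$ for $r\ge1$, and

$$
\psi_0(0)=2,\qquad \psi_0'(0)=-3A,\qquad \psi_0''(0)=6A^2-6N.
$$

This gives the first two properties. After division by $k^2he^{K_0k^3x}$, (3.1) follows from

$$
K_0Ur\psi_0-\mu\psi_0''\ge\psi_0+|U'\psi_0'|+A\big(\psi_0+|\psi_0'|+|\psi_0'|^2\big).
$$

For large $N$ this is strict at $r=0$, uniformly in $x$ and $\mu$. It therefore holds on some interval $[0,r_0]$ for every $K_0\ge0$. A large $K_0$ makes it true for $r\ge r_0$. ∎

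**Proposition 3.2.** *Under (1.7), there are $K_0$ and $C$, depending only on $\bar u$ and $M$, such that:*

*(a) if $d\le h$ on $\Gamma$, then $d\le2he^{K_0k^3x}$ in $D$;*

*(b) if $|w-\bar w|\le h$ on $\Gamma$, then $|w-\bar w|\le Che^{K_0k^3x}$ in $D$.*

*Without assuming (1.7), there are $\delta_0>0$ and $C$, depending only on $\bar u$, such that:*

*(c) if $|w-\bar w|\le\delta\le\delta_0$ on $\Gamma$, then $|w-\bar w|\le C\delta$ in $D$.*

*Proof.* Take $\Phi$ from Lemma 3.1, with $A$ large in terms of $\bar u$ and $M$. Where $\Phi<1$ we have $\Phi_\eta^2\le\Phi_\eta^2/\Phi$, so (3.1) implies (2.3). Lemma 2.3(a) with $G=D$ proves (a).

For (b) we use the following identities, valid for $W=\bar w+\Psi$:

$$
\mathcal P[W]=\mathcal T\Psi+\eta U'\Psi-W^2\Psi_{\eta\eta}-(W+\bar w)\bar w_{\eta\eta}\Psi,\qquad \mathcal B[W]=W\Psi_\eta-\frac{U'\Psi}{\bar w}. \tag{3.2}
$$

*Step 1: the lower bound.* Let $V=\bar w-\Phi$. On $\{V>w\}$ we have $w<V<\bar w$. So $V$ obeys the bounds (1.7) there, and $(V+\bar w)\bar w_{\eta\eta}\le2\Lambda$. By (3.1) and (3.2), $\mathcal P[V]\le0\le\mathcal B[V]$ on this set. Lemma 2.1 gives $w\ge V$.

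*Step 2: the upper bound.* Define $g$ by $g(0)=1$ and $g'(\xi)=\Lambda\int_\xi^\infty\vartheta(\xi')\,d\xi'/\xi'$. It is concave and nondecreasing. It satisfies $g''=-\Lambda/\xi$ on $(0,1]$, and equals a constant $g_\infty$ on $[2,\infty)$. Concavity gives $g-\xi g'\ge1$ and $0\le\xi g'\le g_\infty$. Set

$$
W=\bar w+\Psi,\qquad \Psi=\Phi\,g(\xi),\qquad \xi=4M(1-\eta)/\Phi .
$$

On $\mathcal O=\{w>W\}$, the function $W$ obeys the bounds (1.7), and $\Phi<M$.

If $\eta\le\frac12$, then $\xi>2$ and $\Psi=g_\infty\Phi$. As in Step 1, $\mathcal B[W]\le0\le\mathcal P[W]$.

If $\eta>\frac12$, then $\Phi_\eta=0$, and

$$
\mathcal T\Psi+\eta U'\Psi=(g-\xi g')\mathcal T\Phi+U'\big(\eta g-(1+\eta)\xi g'\big)\Phi\ge(A-3g_\infty|U'|)\Phi .
$$

It remains to bound $S=W^2\Psi_{\eta\eta}+(W^2-\bar w^2)\bar w_{\eta\eta}$. For $\xi\le1$ we have $\Psi_{\eta\eta}=-4M\Lambda/(1-\eta)$, so $S\le0$ by (1.5). For $\xi\ge1$ we have $\Psi_{\eta\eta}\le0$ and $\Psi\le4Mg_\infty(1-\eta)$, so $S\le(2+4Mg_\infty)\Lambda\Psi$. Thus $\mathcal P[W]\ge0$ for large $A$.

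Lemma 2.1 gives $w\le\bar w+g_\infty\Phi$, and (b) follows.

*Step 3: small data.* Steps 1 and 2 used (1.7) only to bound $\bar w$ and the barriers $V,W$. Choose $M\ge1$ with $2\bar w\le M$ everywhere and $\bar w\ge2/M$ for $\eta\le\frac12$. Take $k=2$ and $h\equiv\delta$. For small $\delta$ the barriers obey the bounds (1.7) whatever $w$ is. The same argument then proves (c). ∎

### 3.2. Airy barriers

Let $a(x)=\bar w(x,0)$, so that $I'=1/(Ua)$. For $s\ge1$ put

$$
\tau=s^2t,\qquad Z=s^3I(x),\qquad r=\frac{s\eta}{a(x)},\qquad
\varepsilon=\varepsilon(s)=\begin{cases}s^{-3}&\text{if $U$ is constant,}\\ s^{-1}&\text{otherwise.}\end{cases}
$$

For $\Phi=F(\tau,Z,r)$, the chain rule gives

$$
s^{-2}L_1\Phi=F_\tau+rF_Z-\frac{\bar w^2}{a^2}F_{rr}+\Big(\frac{(1-\eta^2)U'-2\bar w\bar w_\eta}{sa}-\frac{Ua'r^2}{s^3}\Big)F_r .
$$

Let $\eta\le\frac12$. In general, $\ell$ and $\bar w_\eta$ are bounded and $\bar w-a=O(\eta)$. If $U$ is constant, then $\bar w^2\bar w_{\eta\eta}=\eta U\bar w_x$ and $\bar w_\eta|_{\eta=0}=0$. In that case $\ell=O(\eta)$, $\bar w_\eta=O(\eta^2)$ and $\bar w-a=O(\eta^3)$.

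Write $\mathcal K=\partial_\tau+r\partial_Z-\partial_r^2$. In both cases we obtain, for $\eta\le\frac12$,

$$
|s^{-2}L_\theta\Phi-\mathcal KF|+2s^{-2}|\ell\Phi|\le C\varepsilon(1+r)|F|+C\big(\varepsilon(1+r)^3+|\theta-1|\big)\big(|F_r|+|F_{rr}|\big). \tag{3.3}
$$

Let $\phi(r)=\mathrm{Ai}(r-\sigma)/\mathrm{Ai}(-\sigma)$. On $[0,\infty)$ it is positive and decreasing, and it decays together with its derivatives faster than any exponential. Moreover

$$
\phi(0)=1,\qquad \phi'(0)=0,\qquad \mathcal H\phi:=-\phi''+(r-\sigma)\phi=0 .
$$

With $\phi_s=\phi(r)\vartheta(r/\sqrt s)$ and $\psi=1+(1-r)_+^3$, define

$$
\phi_s^\pm=\phi_s\pm N\varepsilon\psi,\qquad p_\pm=Z-(\sigma\mp K\varepsilon)\tau,\qquad \Phi_s^\pm=e^{p_\pm}\phi_s^\pm(r).
$$

**Lemma 3.3.** *There are $N,K,s_0\ge1$, depending only on $\bar u$, such that for $s\ge s_0$ and $|\theta-1|\le\varepsilon$,*

$$
\pm L_\theta\Phi_s^\pm\ge2|\ell\Phi_s^\pm|\ \text{ for }\eta\le\tfrac12,\qquad \mp\bar w^2\partial_\eta\Phi_s^\pm\ge2|U'\Phi_s^\pm|\ \text{ at }\eta=0 .
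$$

*Proof.* If $N\varepsilon\le1$, the right side of (3.3) for $\Phi_s^\pm$ is at most $C_1\varepsilon(1+r)e^{p_\pm}$, where $C_1$ does not depend on $N$ or $K$. Fix

$$
N\ge\max\{1,\ 2C_1,\ 2\max|U'|/\min a\},\qquad K=12N/\phi(25).
$$

For large $s$ we have $2KN\varepsilon\le1$, $|\mathcal H\phi_s|\le\varepsilon$, and $\phi_s=\phi$ on $[0,25]$. Since $\mathcal H\psi\ge r-9$,

$$
\pm e^{-p_\pm}\mathcal K\Phi_s^\pm=\pm\mathcal H\phi_s+N\varepsilon\mathcal H\psi+K\varepsilon\phi_s^\pm\ge\varepsilon\big(N(r-9)+K\phi_s-2\big)\ge\tfrac N2\varepsilon(1+r).
$$

The last inequality is checked separately for $r\le25$ and $r\ge25$. Together with (3.3), this proves the first claim.

At $\eta=0$ we have $\mp\bar w^2\partial_\eta\Phi_s^\pm=3aNs\varepsilon e^{p_\pm}$ and $|\Phi_s^\pm|\le3e^{p_\pm}$. Either $U'\equiv0$ or $s\varepsilon=1$, so the second claim follows. ∎

We next absorb the nonlinear terms without any loss in the exponent.

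**Proposition 3.4.** *Assume (1.7) and $w_1=\bar w_1$. There are $C$ and $s_1$, depending only on $\bar u$ and $M$, such that for every $s\ge s_1$*

$$
d\le C\exp\big(s^3I(x)-\sigma s^2t+K\varepsilon s^2t\big)\quad\text{in }D. \tag{3.4}
$$

*Proof.* *Step 1: a second mode.* Let $\mathcal H_2=-\partial_r^2+2(r-\sigma)$ and $\tilde\phi(r)=\phi(2^{1/3}r)\le\phi(r)$. Then $\mathcal H_2\tilde\phi=-(2-2^{2/3})\sigma\tilde\phi$. Hence, for a small $b\in(0,1)$,

$$
\mathcal H_2(b-\tilde\phi)=2b(r-\sigma)+(2-2^{2/3})\sigma\tilde\phi\ge b(2+r).
$$

Put $\chi=b-\tilde\phi(r)\vartheta(r/r_1)$, with $r_1$ large and fixed. For $\sqrt s\ge2r_1$ we get

$$
\mathcal H_2\chi\ge b(1+r),\qquad \chi'(0)=0,\qquad \chi(0)<0,\qquad \phi_s^++\chi\ge b .
$$

For constants $\delta,P>0$ to be chosen, set

$$
p=p_++P,\qquad G=\{p<0\},\qquad \Phi=\delta\big(e^p\phi_s^++e^{2p}\chi\big).
$$

On $\{p\le0\}$ we have $\delta be^{2p}\le\Phi\le4\delta e^p$.

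*Step 2: the differential inequalities in $G$.* Let $\eta\le\frac12$. Apply Lemma 3.3 to the first term of $\Phi$ and (3.3) to the second. For large $s$ this gives

$$
L_1\Phi-2|\ell|\Phi\ge\delta s^2e^{2p}(b-C\varepsilon)(1+r)\ge\tfrac b2\delta s^2e^{2p}.
$$

If $|\theta-1|\le M^4\Phi$, then

$$
|(L_\theta-L_1)\Phi|+2M^{10}\Phi_\eta^2\le C\delta^2s^2e^{2p}.
$$

So (2.3) holds for a small $\delta$ that does not depend on $s$ or $P$.

Let $\eta\ge\frac12$. Then $r\ge s/(2M)$. For large $s$, the function $\Phi=\delta(N\varepsilon e^p+be^{2p})$ does not depend on $\eta$, and $\mathcal Tp\ge s^2(r-\sigma)\ge2\Lambda$. Again (2.3) holds.

The wall condition of Lemma 2.3(a) follows from Lemma 3.3, because $\chi'(0)=0$ and $\chi(0)<0$.

*Step 3: the boundary of $G$.* The set $G$ does not meet $\{t=0\}$, and $d=0$ on $\{x=0\}$. Choose $K_1$ with $K_0x\le K_1I(x)$, and put $\nu=1/(\sigma K_1)$. For large $s$, apply Proposition 3.2(a) with $k=\nu s$ and $h=e^{-k^2t}$. This is allowed because $d<1$ at $t=0$. It gives

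$$
d\le2\exp\big(\nu^2(Z-\sigma\tau)/\sigma\big).
$$

On $\{p=0\}$ we have $Z-\sigma\tau\le-P$. For a large $P$ independent of $s$, it follows that $d<\delta b\le\Phi$ there.

Lemma 2.3(a) now gives $d\le4\delta e^p$ in $G$. Outside $G$ we have $d<1\le e^p$. This proves (3.4). ∎

## 4. Stability

### 4.1. Orbital stability

*Proof of Theorem 1.2(i).* Integrate in $y$ on $[0,Y]$ and use monotonicity for $y\ge Y$. For every $Y>0$ this gives

$$
\|u_i-\bar u_i\|_{L^\infty}\le\delta Y+\sup_x\big(U(x)-\bar u(x,Y)\big).
$$

Let $\omega$ be a modulus of continuity of $\bar w$. Evaluating at $\eta=u_i/U$, we find

$$
\|w_i-\bar w_i\|_{L^\infty}\le\frac{\delta}{\min U}+\omega\Big(\frac{\|u_i-\bar u_i\|_{L^\infty}}{\min U}\Big).
$$

Thus $\sup_\Gamma|w-\bar w|\to0$ as $\delta\to0$, uniformly in $u$. By Proposition 3.2(c), the same is true of $\sup_D|w-\bar w|$. This gives (1.6) for small $\delta$, and Lemma 2.2(b) completes the proof. ∎

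### 4.2. Asymptotic stability

*Proof of Theorem 1.2(ii).* Proposition 1.1 gives (1.7). For every $\epsilon>0$ we have $|w-\bar w|\le h:=\epsilon+C_\epsilon e^{-t}$ on $\Gamma$. Proposition 3.2(b) with $k=2$ yields

$$
\limsup_{t\to\infty}\|w(t)-\bar w\|_{L^\infty}\le C\epsilon,
$$

with $C$ independent of $\epsilon$. If the inflow converges exponentially, take instead $h=Ce^{-\beta t}$ and $k=\max(2,\sqrt\beta)$. All the claims now follow from Lemma 2.2(b). ∎

*Proof of Theorem 1.2(iii).* By Lemma 2.2(a), it suffices to prove the bound (1.8) for $d$. Given $(t,x)$, put $s=2\sigma t/(3I(x))$. If $s<s_1$, then $t^3/I(x)^2\le CI(X)$, and the bound follows from $d<1$. Otherwise we use (3.4), in which

$$
s^3I(x)-\sigma s^2t=-\kappa\,\frac{t^3}{I(x)^2}.
$$

If $U$ is constant, the remaining term $K\varepsilon s^2t=3KI(x)/(2\sigma)$ is bounded. If not, it equals $2\sigma Kt^2/(3I(x))$. ∎

### 4.3. Optimality of the rate

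*Proof of Theorem 1.3.* By Lemma 2.1, $w-\bar w$ has one sign in $D$. The same lemma on $[0,x_*]$ shows that $w=\bar w$ for $x\le x_*$. Theorem 1.2(iii) on $[x_*,X]$ then gives the upper bound for the limit. For the lower bound, fix $\bar x\in(x_*,X]$.

*Step 1: the perturbation reaches the wall.* By continuity there are $t_1>0$, $\eta_0\in(0,1)$ and $x_1\in(x_*,\bar x)$, with $x_1$ as close to $x_*$ as we wish, such that $d(t_1,x_1,\eta_0)>0$. Choose $\epsilon>0$ so that the closed disc of radius $2\epsilon$ about $(t_1,x_1)$ lies in $\{t>0,\ 0<x<X\}$, and $d(\cdot,\cdot,\eta_0)>0$ on it. Put

$$
\Phi=\delta(e^{n\varrho}-1),\qquad \varrho=1+\eta-\frac{(t-t_1)^2+(x-x_1)^2}{\epsilon^2}.
$$

On $\{\varrho\ge0,\ \eta\le\eta_0\}$, and for $\frac12\le\theta\le\frac32$,

$$
L_\theta\Phi+2|\ell|\Phi\le\delta e^{n\varrho}\big(C+Cn-\tfrac12\bar w^2n^2\big),\qquad \Phi_\eta\ge n\Phi .
$$

Take $n$ large and then $\delta$ small. Lemma 2.3(b) gives $d(t_1,x_1,0)>0$.

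Shift time so that $t_1=0$, which does not affect the limit. Put $z=I(x)-I(x_1)$ and $\bar z=I(\bar x)-I(x_1)$. There is $c_1\in(0,I(x_1))$ such that

$$
d\ge c_1\qquad\text{for }t=0,\ |z|\le c_1,\ \eta\le c_1. \tag{4.1}
$$

*Step 2: a localized subsolution.* Fix a small $\nu\in(0,\frac12)$. For large $T$ put $s=2\sigma T/(3\bar z)$. Write $\widetilde\Phi_k^\pm=e^{-k^3I(x_1)}\Phi_k^\pm$, and define in $D_T$

$$
\Phi=\alpha\Big(\widetilde\Phi_s^--e^{-3\nu^2s^3\bar z}\big(\widetilde\Phi^+_{(1+\nu)s}+\widetilde\Phi^+_{(1-\nu)s}\big)\Big),\qquad\alpha>0 .
$$

Consider a point where $\Phi>0$. There $\phi_s^->0$, so $r\le2\sqrt s$ and $\eta\le Cs^{-1/2}$. Put $z_c=\bar zt/T$, so that $\sigma t=\frac32sz_c$. Compare the first mode with each of the other two, using $\phi_s^-\le1$ and $\phi^+_{(1\pm\nu)s}\ge(2s)^{-3}$. For large $T$ we obtain

$$
\big((1\pm\nu)^3-1\big)z-\tfrac32\big((1\pm\nu)^2-1\big)z_c\le3\nu^2\bar z+\frac{3\log(2s)}{s^3}\le4\nu^2\bar z .
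$$

The left side equals $\pm3\nu(z-z_c)+O(\nu^2)$. Hence $|z-z_c|\le C_2\nu$, where $C_2>0$ depends only on $I(X)$.

Choose $\alpha=e^{-2C_2\nu s^3}$. At the same point,

$$
\Phi\le\alpha\exp\big(s^3(z-\tfrac32z_c)\big)\le e^{-C_2\nu s^3}.
$$

Take $\nu$ with $C_2\nu\le c_1$, and then $T$ large. By (4.1), $\Phi\le d$ at $t=0$. We have $\Phi\le0$ at $x=0$, where $z=-I(x_1)$, and $\Phi<0$ at $\eta=\frac12$. Finally $2\Phi\le\varepsilon(2s)$, so Lemma 3.3 applies to all three modes and gives (2.4). By Lemma 2.3(b), $d\ge\Phi$ in $D_T\cap\{\eta\le\frac12\}$.

*Step 3: evaluation at $(T,\bar x)$.* Here the exponent of $\widetilde\Phi^\pm_{\mu s}$ is $s^3\bar z(\mu^3-\frac32\mu^2)+O(s^2)$. For $\mu=1\pm\nu$ we have $\mu^3-\frac32\mu^2\le-\frac12+2\nu^2$. So the two subtracted modes are negligible for $\eta\le a(\bar x)/s$, where $\phi_s^-\ge\frac12\phi(1)$. Since $\frac12s^3\bar z=\kappa T^3/\bar z^2$,

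$$
d(T,\bar x,\eta)\ge\exp\Big(-\frac{\kappa T^3}{\bar z^2}-2C_2\nu s^3-O(T^2)\Big)\qquad\text{for }\eta\le\frac{a(\bar x)}s. \tag{4.2}
$$

Fix $y>0$. By (1.7), $u/U\ge\min(\frac12,y/M)$, which exceeds $a(\bar x)/s$ for large $T$. The function $1/w-1/\bar w$ has one sign, and its modulus is at least $d/(2M)$. With $\bar y$ as in (2.1), it follows that

$$
|u-\bar u|(T,\bar x,y)\ge c_y\min(1,|\bar y-y|)\ge\frac{c_y'}s\inf_{\eta\le a(\bar x)/s}d(T,\bar x,\eta).
$$

Insert (4.2), take logarithms and divide by $T^3$. Let $T\to\infty$, then $\nu\to0$, and finally $x_1\to x_*$. ∎

### 4.4. The Blasius flow on the half-line

*Proof of Theorem 1.4.* The function $\sqrt{1+x}\,w_B$ depends only on $\eta$, so $\ell=-\eta/(2(1+x))$. Also $y\partial_yu_B\le\sup_\zeta\zeta f''(\zeta)$. Thus (1.5) holds with $\Lambda$ independent of $X$.

Let $\Phi<1$ be independent of $\eta$. By (2.2), $\mathcal B[W_+]=0$, and $\mathcal P[W_+]$ has the sign of

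$$
\Phi_t+\eta\Phi_x+\frac{\eta\Phi}{1+x}. \tag{4.3}
$$

Note that $m\le\Phi$ if and only if $w\le W_+$, and that $d\le|m|$.

*Step 1: proof of (i).* For $\Phi=\pm\delta(1+x)^{-\gamma}$, the expression (4.3) equals $(1-\gamma)\eta\Phi/(1+x)$. Apply Lemma 2.1 to $\{m>\Phi\}$ for the plus sign, noting that $\Phi\le m<1$ on its closure. Apply it to $\{m<\Phi\}$ for the minus sign. We obtain

$$
d\le|m|\le\delta(1+x)^{-\gamma}\qquad\text{for all }t,x\ge0. \tag{4.4}
$$

Lemma 2.2(a) gives (i).

*Step 2: proof of (ii).* For $n\ge0$ and $0\le x\le1$, put

$$
w^{(n)}(t,x,\eta)=2^{n/2}w\big(2^nt,\ 2^n(1+x)-1,\ \eta\big).
$$

This scaling preserves the equation and $w_B$. The functions $w^{(n)}$ satisfy (1.7) with a common $M$: use (4.4) for large $n$, and Proposition 1.1 for the finitely many others.

Let $d^{(n)}$ be the corresponding relative distances. Fix $k\ge2$ and put $C_k=2e^{K_0k^3}$. We show by induction that

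$$
d^{(n)}\le2C_k^2\,\delta\,2^{-n\gamma}e^{-k^2t}. \tag{4.5}
$$

By Proposition 3.2(a), it suffices to check that $d^{(n)}\le2C_k\delta2^{-n\gamma}e^{-k^2t}$ on $\Gamma$. At $t=0$ this follows from (4.4). At $x=0$ it is trivial for $n=0$. For $n\ge1$, (4.4) and the induction hypothesis give

$$
d^{(n)}(t,0,\eta)=d^{(n-1)}(2t,1,\eta)\le\delta2^{-n\gamma}\min\big(1,\ 4C_k^2e^{-2k^2t}\big)\le2C_k\delta2^{-n\gamma}e^{-k^2t}.
$$

This proves (4.5).

Choose $k=t/(3K_0)$ when this is at least $2$, and use (4.4) otherwise. We get $d^{(n)}\le C2^{-n\gamma}e^{-ct^3}$. Undoing the scaling and applying Lemma 2.2(a) proves (ii).

*Step 3: proof of (iii).* Let $j(\xi)=(1-\vartheta(\xi))(1+\xi)^{1-\gamma}$ for $\xi\ge0$, and $j=0$ for $\xi<0$. This function is smooth and nondecreasing. Put

$$
\Phi=c_2\,\frac{j(x-t)}{1+x},\qquad c_2=\min(c_0,\tfrac12).
$$

Then $\Phi\le\frac12$, and $\Phi\le m$ on $\{t=0\}\cup\{x=0\}$. The expression (4.3) equals $c_2(\eta-1)j'(x-t)/(1+x)\le0$. Lemma 2.1 gives $m\ge\Phi$.

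At $x=2t$ with $t\ge2$, it follows that $w\ge(1+ct^{-\gamma})w_B$. By (1.4), $u(t,x,y)\ge u_B(x,(1+ct^{-\gamma})y)$. Taking $y=\sqrt{1+x}$, we conclude that

$$
u-u_B\ge f'(1+ct^{-\gamma})-f'(1)\ge c't^{-\gamma}.
$$

This proves (iii). ∎

## References

[GWZ] Y. Guo, Y. Wang and Z. Zhang, *Dynamic stability for steady Prandtl solutions*, arXiv:2208.00569.

[GZ] C. Gao and C. Zhao, *Sharp asymptotic behavior of the steady pressure-free Prandtl system*, arXiv:2504.11870.

[H] M. G. Hall, *The boundary layer over an impulsively started flat plate*, Proc. Roy. Soc. London A 310 (1969).

[Iy] S. Iyer, *On global-in-$x$ stability of Blasius profiles*, Arch. Ration. Mech. Anal. 237 (2020).

[JLY] H. Jia, Z. Lei and C. Yuan, *Global well-posedness and regularity of the dynamical Prandtl equation*, arXiv:2606.13134.

[K] M. Kac, *On the average of a certain Wiener functional and a related limit theorem in calculus of probability*, Trans. Amer. Math. Soc. 59 (1946).

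[O] O. A. Oleinik, *Stability of solutions of a system of boundary layer equations for a nonsteady flow of incompressible fluid*, J. Appl. Math. Mech. 30 (1966).

[OS] O. A. Oleinik and V. N. Samokhin, *Mathematical Models in Boundary Layer Theory*, Chapman & Hall/CRC, 1999.

[Se] J. Serrin, *Asymptotic behaviour of velocity profiles in the Prandtl boundary layer theory*, Proc. Roy. Soc. London A 299 (1967).

[St] K. Stewartson, *On the impulsive motion of a flat plate in a viscous fluid*, I and II, Quart. J. Mech. Appl. Math. 4 (1951) and 26 (1973).

[XZ] Z. Xin and L. Zhang, *On the global existence of solutions to the Prandtl's system*, Adv. Math. 181 (2004).

[XZZ] Z. Xin, L. Zhang and J. Zhao, *Global well-posedness and regularity of weak solutions to the Prandtl's system*, arXiv:2203.08988.
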